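\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{algo}[thm]{Algorithm}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{Assumptions}[thm]{Assumptions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bq}{\overline{q}}
\newcommand{\bz}{\overline{z}}
\newcommand{\barf}{\overline{f}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short error analysis of segment-wise dynamic programming for BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main error bound of Bender and Meyer (2023) for their segment-wise least-squares Monte Carlo scheme for backward SDEs. It consists of a leave-one-out estimate for a single regression and one discrete Gronwall argument. The proof needs no empirical process theory, removes all logarithmic factors, and lowers the weight of the statistical error on the coarse grid from $N^{2-2\alpha}$ to $N^{1-\alpha}$. As printed, the bound needs two corrections, one to a truncation level and one to the time discretization term. We prove the corrected bound and show by examples that it is false without either of them.
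\end{abstract}

\section{Introduction}

This note deals with the error of regression schemes for the forward backward stochastic differential equation
\begin{equation}\label{eq:fbsde}
\begin{aligned}
dX_t&=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t, && X_0\in\R^D,\\
-dY_t&=f(t,X_t,Y_t,Z_t)\,dt-Z_t\,dW_t, && Y_T=\xi(X_T).
\end{aligned}
\end{equation}
Discretizing \eqref{eq:fbsde} with $N$ time steps leads to nested conditional expectations \citep{zhang,bt}, which can be estimated by least squares from simulated paths \citep{glw}. In the one-step scheme of \citet{lgw}, each regression uses the estimates from the next time point. In the multi-step scheme of \citet{gt}, it uses those from all later time points; compare also \citet{bd}. \citet{bm} let each regression look ahead to the end of a segment of $\lceil N^\alpha\rceil$ steps, where $\alpha\in[0,1]$; see also \citet{meyer}. Their main result, Theorem~4.1, bounds the mean-squared error of this segment-wise dynamic programming (SDP) scheme.

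Their proof, the only one we know of, follows \citet{gt}. Each regression is compared with an auxiliary regression on fictitious continuous paths, in an empirical norm. A uniform deviation inequality, based on covering numbers as in \citet{gkkw}, then leads back to the true $L^2$-norm. This costs a factor $1+\epsilon$ at the end of every segment, so $\epsilon$ has to be tuned to the number of segments. The errors in $Y$ and $Z$ are estimated separately and combined by an absorption argument for large $N$.

We replace all of this by one observation: \emph{a truncated least-squares regression passes on the bias of its responses with constant one in the true $L^2$-norm} (Lemma~\ref{lem:reg}). The end of a segment then contributes an additive error and nothing else, and a single recursion controls $Y$ and $Z$ together. The lemma is proved by the leave-one-out method of \citet{fw}, which \citet[Theorem~1]{mvz} applied to truncated least squares. Their theorem covers, with a better constant, the case of a scalar response whose regression function is the target. We need vector responses and an arbitrary bounded target, and we give a direct proof. The recursion uses the standard stability estimates of the BSDE papers above.

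The theorem of \citet{bm} cannot be proved literally as printed, for two reasons. The estimate of $Z$ has to be truncated at a level of order $\sqrt N$, as in \citet{gt}, whereas the printed level is of order $N$. Also, a time discretization term is missing, which amounts to a shift by one time step in a conditional expectation. We give a counterexample for each point. With these two corrections we obtain their bound under the same assumptions, and in a stronger form.

Sections~\ref{sec:setup} and~\ref{sec:algo} fix the notation and recall the algorithm. Section~\ref{sec:results} states the error bound and its effect on the complexity, and Section~\ref{sec:examples} contains the counterexamples. The complete proof is in Section~\ref{sec:proof}.

\section{Setting and motivation}\label{sec:setup}

Let $W$ be a $\mathcal D$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)$, and let $X_0$ be deterministic. We work under the hypotheses of \citet{bm}.

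\begin{Assumptions}\label{ass}
The function $\xi$ is measurable with $|\xi|\le C_\xi$, and $|f|\le C_f$. The functions $b,\sigma,f$ are $\frac12$-H\"older continuous in time and Lipschitz continuous in their other arguments. In particular, for some $L_f>0$,
\[
|f(t,x,y,z)-f(t,x,y',z')|\le L_f\big(|y-y'|+|z-z'|\big).
\]
\end{Assumptions}

Then \eqref{eq:fbsde} has a unique square-integrable solution, and $Y_t$ and $Z_t$ are functions of $(t,X_t)$; see \citet{ekpq}. By the Markov property we mean that, after time $t$, the process $X$ is a function of $X_t$ and the later increments of $W$.

Fix $N\ge2$ and put $\Delta=T/N$, $t_i=i\Delta$, $X_i=X_{t_i}$ and $\Delta W_{i+1}=W_{t_{i+1}}-W_{t_i}$. The simulations used by the algorithm generate a $\sigma$-field $\mathcal G$ which is independent of $W$. For a square-integrable random variable $G$ we write $\|G\|^2=E|G|^2$ and, if $G$ is real-valued,
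\[
E_iG=E[G\,|\,\mathcal F_{t_i}\vee\mathcal G],\qquad
\nabla_iG=\Delta^{-1}E_i[\Delta W_{i+1}G].
\]
The constant $1$ and the components of $\Delta W_{i+1}/\sqrt\Delta$ are orthonormal under $E_i$. Hence Bessel's inequality gives
\begin{equation}\label{eq:bessel}
|E_iG|^2+\Delta|\nabla_iG|^2\le E_i[G^2].
\end{equation}

The functions to be approximated are defined, for $0\le i\le N-1$, by
\[
\bq_i(X_i)=E_iY_{t_{i+1}},\qquad \bz_i(X_i)=\nabla_iY_{t_{i+1}}.
\]
The BSDE yields $|Y_{t_{i+1}}|\le C_{q,i}:=C_\xi+(T-t_{i+1})C_f$. By \eqref{eq:bessel} we may therefore choose versions with
\begin{equation}\label{eq:apriori}
|\bq_i|\le C_{q,i},\qquad |\bz_i|\le C_{q,i}/\sqrt\Delta .
\end{equation}
With $\barf_j=f(t_j,X_j,\bq_j(X_j),\bz_j(X_j))$, the BSDE also gives
\begin{equation}\label{eq:defect}
Y_{t_j}=\bq_j(X_j)+\Delta\barf_j+\rho_j,\qquad
\rho_j:=E_j\int_{t_j}^{t_{j+1}}\big(f(s,X_s,Y_s,Z_s)-\barf_j\big)\,ds .
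\end{equation}
The algorithm arises by dropping the defects $\rho_j$ and iterating \eqref{eq:defect} up to the end of a segment. We measure the defects by
\[
\mathcal R^N=\sum_{i=0}^{N-2}\|E_i\rho_{i+1}\|^2,\qquad
\mathcal S^N=\sum_{i=0}^{N-2}\Delta\|\nabla_i\rho_{i+1}\|^2 .
\]
By Fubini's theorem and the Markov property, $\mathcal R^N$ is the quantity of the same name in \citet{bm}. From \eqref{eq:bessel} and $|\rho_j|\le2C_f\Delta$ we get
\begin{equation}\label{eq:RS}
\mathcal R^N+\mathcal S^N\le\sum_{j=1}^{N-1}\|\rho_j\|^2\le \frac{4C_f^2T^2}{N}.
\end{equation}

\section{The segment-wise algorithm}\label{sec:algo}

For $\alpha\in[0,1]$, the segments end at the indices in
\[
\I=\big\{(n\lceil N^\alpha\rceil)\wedge(N-1):\ n\ge1\big\}.
\]
Note that $N-1\in\I$ and $|\I|\le2N^{1-\alpha}$. For $i\le N-2$ let $\tau(i)=\min\{j\in\I:j>i\}$, and let $\tau(N-1)=N$. We denote by $\mathcal T_L$ the componentwise truncation to $[-L,L]$.

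\begin{algo}\label{algo}
For each $i$, choose a sample size $M_i\ge1$ and a level $C_{z,i}\ge C_{q,i}/\sqrt\Delta$. Choose linear spaces $\K_{q,i}$ and $\K_{z,i}$, spanned by $K_{q,i}$ and $K_{z,i}$ measurable functions on $\R^D$ with values in $\R$ and $\R^{\mathcal D}$, respectively. For $i=N-1,\dots,0$:
\begin{enumerate}
\item[1)] Define the response by $\Xi_{N-1}=\xi(X_N)$ and, for $i\le N-2$, by
\[
\Xi_i=q_{\tau(i)}(X_{\tau(i)})+\Delta\sum_{j=i+1}^{\tau(i)}f_j,\qquad
f_j:=f\big(t_j,X_j,q_j(X_j),z_j(X_j)\big).
\]
\item[2)] Draw $M_i$ independent copies of $(X_i,\dots,X_{\tau(i)},\Delta W_{i+1})$, independently of all previous draws, and evaluate the response on each copy.
\item[3)] On this sample, compute a least-squares fit $\varphi_{q,i}\in\K_{q,i}$ of $\Xi_i$ and a least-squares fit $\varphi_{z,i}\in\K_{z,i}$ of $\Delta W_{i+1}\Xi_i/\Delta$, both as functions of $X_i$. Any measurable choice of minimizers is allowed.
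\item[4)] Set $q_i=\mathcal T_{C_{q,i}}\circ\varphi_{q,i}$ and $z_i=\mathcal T_{C_{z,i}}\circ\varphi_{z,i}$.
\end{enumerate}
\end{algo}

The functions $q_i,z_i$ are called $q_i^{N,M},z_i^{N,M}$ in \citet{bm}, where the level is printed as $C_{z,i}=C_{q,i}/\Delta$. That choice is admissible above when $\Delta\le1$. The truncation guarantees
\begin{equation}\label{eq:Xi}
|\Xi_i|\le C_{q,i},
\end{equation}
because $C_{q,\tau(i)}+(\tau(i)-i)\Delta C_f=C_{q,i}$ for $i\le N-2$.

\section{Error bounds and complexity}\label{sec:results}

Let $\delta q_i=q_i(X_i)-\bq_i(X_i)$ and $\delta z_i=z_i(X_i)-\bz_i(X_i)$. The error of the scheme is
\[
\mathcal E=\max_{0\le i<N}\|\delta q_i\|^2+\sum_{i=0}^{N-1}\Delta\|\delta z_i\|^2 .
\]
We bound it in terms of the projection errors
\[
\mathcal P_{q,i}=\inf_{\psi\in\K_{q,i}}\|\psi(X_i)-\bq_i(X_i)\|^2,\qquad
\mathcal P_{z,i}=\inf_{\psi\in\K_{z,i}}\|\psi(X_i)-\bz_i(X_i)\|^2
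\]
and the local errors
\[
\eps_{q,i}=\mathcal P_{q,i}+17\,C_{q,i}^2\frac{K_{q,i}}{M_i},\qquad
\eps_{z,i}=\mathcal P_{z,i}+17\,\mathcal D\,C_{z,i}^2\frac{K_{z,i}}{M_i}.
\]

\begin{thm}\label{thm:main}
Under Assumptions~\ref{ass}, there is a constant $c$, depending only on $T$ and $L_f$, such that
\begin{equation}\label{eq:main}
\mathcal E\le c\Big(\sum_{i\in\I}\eps_{q,i}+\max_{0\le i<N}\eps_{q,i}
+\sum_{i=0}^{N-1}\Delta\,\eps_{z,i}+N\mathcal R^N+\mathcal S^N\Big).
\end{equation}
In particular, for $C_{z,i}=C_{q,i}/\sqrt\Delta$ and with $c$ depending also on $\mathcal D,C_\xi,C_f$,
\begin{equation}\label{eq:explicit}
\begin{split}
\mathcal E\le{}& cN^{1-\alpha}\max_{i\in\I}\Big(\mathcal P_{q,i}+\frac{K_{q,i}}{M_i}\Big)\\
&+c\max_{0\le i<N}\Big(\mathcal P_{q,i}+\mathcal P_{z,i}+\frac{K_{q,i}+NK_{z,i}}{M_i}\Big)
+cN\mathcal R^N+c\,\mathcal S^N .
\end{split}
\end{equation}
\end{thm}

For comparison, Theorem~4.1 of \citet{bm} asserts that
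\begin{equation}\label{eq:printed}
\begin{split}
\mathcal E\le{}& c\max_{i\in\I}\Big(N^{1-\alpha}\mathcal P_{q,i}+N^{2-2\alpha}K_{q,i}\frac{1+\log M_i}{M_i}\Big)\\
&+c\max_{0\le i<N}\Big(\mathcal P_{q,i}+\mathcal P_{z,i}+(K_{q,i}+NK_{z,i})\frac{1+\log M_i}{M_i}\Big)+cN\mathcal R^N .
\end{split}
\end{equation}

\begin{cor}\label{cor}
Let $C_{z,i}=C_{q,i}/\sqrt\Delta$. Then \eqref{eq:printed} holds with $c\,\mathcal S^N$ added on the right. It holds without this addition in each of the following cases:
\begin{enumerate}
\item[(i)] In the definition of $\mathcal R^N$, the integral over $[t_j,t_{j+1}]$ is conditioned on $X_j$ instead of $X_{j-1}$.
\item[(ii)] $\mathcal R^N$ is unchanged, and $M_i\le CN^2K_{z,i}$ for at least one $i$. Here $c$ depends also on $C$.
\end{enumerate}
\end{cor}

\begin{proof}
The first claim follows from \eqref{eq:explicit} term by term. In case (i), $\mathcal R^N$ is replaced by $\sum_j\|\rho_j\|^2$, which dominates $\mathcal R^N+\mathcal S^N$ by \eqref{eq:RS}. In case (ii), \eqref{eq:RS} gives $\mathcal S^N\le4CC_f^2T^2\,NK_{z,i}/M_i$.
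\end{proof}

\begin{remark}
The term $\mathcal S^N$ does not affect the rates $N^{-1}$ and $N^{-2}$ in Theorems~4.2 and~4.3 of \citet{bm}. It is always $O(N^{-1})$ by \eqref{eq:RS}. In both theorems, $Z_t$ is a function of $(t,X_t)$ which is $\frac12$-H\"older in time and Lipschitz in space. Then the increments of $X,Y,Z$ over $[t_j,t_{j+1}]$ are $O(\sqrt\Delta)$ in $L^2$. Moreover, the BSDE and \eqref{eq:bessel} give
\[
|\bq_j(X_j)-Y_{t_j}|\le C_f\Delta,\qquad
\Big|\bz_j(X_j)-\frac1\Delta E_j\int_{t_j}^{t_{j+1}}Z_s\,ds\Big|\le C_f\sqrt\Delta .
\]
Hence $\|\rho_j\|=O(\Delta^{3/2})$, and $\mathcal S^N=O(N^{-2})$ by \eqref{eq:RS}.
\end{remark}

The smaller weight in \eqref{eq:explicit} changes the calibration. We keep the cost model and the local polynomial bases of \citet[Section~4]{bm}, and we ignore logarithms. For a squared error $N^{-2\theta}$ and smoothness $s\ge2\theta$, they use $K_z\sim N^{D\theta/s}$ basis functions for $Z$, and $\overline K_q\sim N^{D(\theta+(1-\alpha)/2)/(s+1)}$ for $Y$ on $\I$. The cost is $N^{1+\alpha}M+N\overline M$, where $\overline M$ and $M$ are the sample sizes on and off $\I$. By \eqref{eq:explicit}, it suffices to take
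\[
M\sim N^{1+2\theta}K_z,\qquad
\overline M\sim N^{2\theta}\max\{N^{1-\alpha}\overline K_q,\,NK_z\}.
\]
The two parts of the cost are balanced at
\[
\alpha_*=\frac{1/2-\theta/s}{1/2+2(s+1)/D},
\]
which gives the cost $N^{2+2\theta+D\theta/s+\alpha_*}$. For their test case $D=2$, $s=1$, $\theta=\frac12$, this is $N^4$ with $\alpha_*=0$, compared with their $N^{4+2/7}$ with $\alpha=2/7$.

\section{Two examples}\label{sec:examples}

We now show that each of the two corrections is needed even after the other has been made. In both examples $T=1$, and $X=W$ is a one-dimensional Brownian motion.

\begin{example}[The truncation level]
Let $f=0$, $\xi=1$, $C_f=0$, $C_\xi=1$, $\alpha=1$ and $M_i=N$. Use the printed level $C_{z,i}=C_{q,i}/\Delta=N$. Then $\bq_i=1$, $\bz_i=0$ and $\rho_j=0$. Let $\K_{z,0}$ and all $\K_{q,i}$ consist of the constants, so that $q_i=1$ and $\Xi_i=1$. For $i\ge1$, choose a set $A_i$ with $P(X_i\in A_i)=1/N$, and let $\K_{z,i}$ be spanned by
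\[
p_i=\mathbf 1_{A_i}+\tfrac1{2N}\mathbf 1_{A_i^c}.
\]
With probability $(1-1/N)^N\ge\frac14$, no sample point falls in $A_i$. In that event $\varphi_{z,i}=2N\zeta p_i$, where $\zeta$ is the sample mean of the copies of $\Delta W_{i+1}/\Delta$. This variable is standard normal and independent of the copies of $X_i$. Since $P(|\zeta|\ge\frac12)>\frac12$, we have $|z_i|=N$ on $A_i$ with probability at least $\frac18$. Thus $\|\delta z_i\|^2\ge N/8$ and $\mathcal E\ge(N-1)/8$. The right-hand side of \eqref{eq:printed} is only $O(\log N)$, and $\mathcal S^N=0$.
\end{example}

The factor $1/\Delta$ in Lemma~6.5 of \citet{bm} corresponds to the level $C_{q,i}/\sqrt\Delta$, so the printed level is presumably a misprint.

\begin{example}[The term $\mathcal S^N$]
Fix any $N\ge2$ and any truncation levels as in Algorithm~\ref{algo}. Let $\xi=0$ and
\[
f(t,x,y,z)=a(t)\sin x,\qquad a(t)=\big((t-t_1)\wedge(t_2-t)\big)^+ .
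\]
Assumptions~\ref{ass} hold with all constants equal to one. Let all approximation spaces consist of the constants. Since $a$ vanishes on the grid, the algorithm returns $q_i=z_i=0$. On the other hand, $Y_t=0$ for $t\ge t_2$, and
\[
Y_{t_1}=\beta\sin W_{t_1},\qquad \beta=\int_{t_1}^{t_2}a(s)e^{-(s-t_1)/2}\,ds>0 .
\]
Hence $\bz_0(0)=\beta e^{-\Delta/2}$, while all the other targets vanish. As $X_0$ is deterministic, all projection errors are zero. Also $\rho_1=Y_{t_1}$ has mean zero and $\rho_j=0$ for $j\ge2$, so $\mathcal R^N=0$. The right-hand side of \eqref{eq:printed} therefore tends to zero as the sample sizes grow, whereas
\[
\mathcal E=\mathcal S^N=\Delta\beta^2e^{-\Delta}>0
\]
for all sample sizes.
\end{example}

This term is lost in Section~6.3 of \citet{bm}, where a conditional expectation of the driver terms given $\mathcal F_{t_{i+1}}$ is replaced by one given $X_{t_i}$.

\section{Error analysis}\label{sec:proof}

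We first treat a single regression, then one time step, and finally sum over time.

\subsection{The key tool}

\begin{lem}\label{lem:reg}
Let $(x_m,y_m)$, $m=0,\dots,M$, be i.i.d.\ in $\R^D\times\R^l$ with $E[|y_0|^2\,|\,x_0]\le lL^2$. Let $\K$ be a linear space of measurable functions $\R^D\to\R^l$ of dimension at most $K$, and let $\varphi$ minimize $\sum_{m=1}^M|\psi(x_m)-y_m|^2$ over $\psi\in\K$. Then, for every measurable $g:\R^D\to[-L,L]^l$,
\[
\|\mathcal T_L\varphi(x_0)-g(x_0)\|^2\le\|E[y_0|x_0]-g(x_0)\|^2
+\inf_{\psi\in\K}\|\psi(x_0)-g(x_0)\|^2+17\,lL^2\frac KM .
\]
\end{lem}

\begin{proof}
Put $B=\sqrt l\,L$. In $(\R^l)^{M+1}$, consider the vectors $\mathbf y=(y_m)$, $\mathbf g=(g(x_m))$ and $\boldsymbol\mu=(E[y_m|x_m])$. Let $H$ be the orthogonal projection onto $\{(\psi(x_m))_{m=0}^M:\psi\in\K\}$; it depends only on $\mathbf x=(x_m)$. Its diagonal $l\times l$ blocks $H_{mm}$ are positive semidefinite, so their operator norms are at most $h_m:=\tr H_{mm}$. Moreover, $\sum_mh_m=\tr H\le K$.

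\emph{Adding the test point to the sample.}
If $y_0$ is replaced by $\varphi(x_0)$, then $\varphi$ is a least-squares fit to all $M+1$ points. Therefore
\[
\varphi(x_0)=(H\mathbf y)_0+H_{00}\big(\varphi(x_0)-y_0\big).
\]
Subtract $g(x_0)$, and write $u=|(H\mathbf y-\mathbf g)_0|$ and $r=|y_0-g(x_0)|$. The triangle inequality gives
\[
(1-h_0)\,|\varphi(x_0)-g(x_0)|\le u+h_0r .
\]
The truncated error $v=|\mathcal T_L\varphi(x_0)-g(x_0)|$ is at most $|\varphi(x_0)-g(x_0)|$. Hence $(1-h_0)v\le u+h_0r$, which is trivial if $h_0>1$. So $v-u\le h_0(v+r)$, and since $v\le2B$,
\[
v^2\le u^2+2v(v-u)\le u^2+4Bh_0(2B+r).
\]
Now $E[r|\mathbf x]\le2B$. Also, the pairs $(|(H\mathbf y-\mathbf g)_m|,h_m)$ have the same law for all $m$, by symmetry. Thus
\begin{equation}\label{eq:loo}
E[v^2]\le E[u^2]+16B^2E[h_0]\le\frac{E|H\mathbf y-\mathbf g|^2+16B^2K}{M+1}.
\end{equation}

\emph{The error on the sample.}
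Write
\[
H\mathbf y-\mathbf g=H(\mathbf y-\boldsymbol\mu)+H(\boldsymbol\mu-\mathbf g)+(H\mathbf g-\mathbf g).
\]
Given $\mathbf x$, the last two terms are fixed and orthogonal, while the variables $y_m-\mu_m$ are independent and centered with second moments at most $B^2$. Hence, for every $\psi\in\K$,
\begin{align*}
E\big[|H\mathbf y-\mathbf g|^2\,\big|\,\mathbf x\big]
&=\sum_{m}E\big[(y_m-\mu_m)^\top H_{mm}(y_m-\mu_m)\,\big|\,\mathbf x\big]
+|H(\boldsymbol\mu-\mathbf g)|^2+|H\mathbf g-\mathbf g|^2\\
&\le B^2K+|\boldsymbol\mu-\mathbf g|^2+\sum_{m}|\psi(x_m)-g(x_m)|^2 .
\end{align*}
Take expectations and insert the result in \eqref{eq:loo}.
\end{proof}

\subsection{Error propagation}

As in \citet{gt} and \citet{bm}, we track the biases of the two responses,
\[
U_i=E_i[\Xi_i-Y_{t_{i+1}}]=E_i\Xi_i-\bq_i(X_i),\qquad
V_i=\nabla_i[\Xi_i-Y_{t_{i+1}}]=\nabla_i\Xi_i-\bz_i(X_i).
\]
Condition on the simulations drawn at the steps $j>i$. Then $\Xi_i$ is a fixed function of the path, and $(X_i,\Xi_i,\Delta W_{i+1})$ is one more independent copy of the data used at step $i$. By the Markov property, the conditional means of the two responses given $X_i$ are $E_i\Xi_i$ and $\nabla_i\Xi_i$. We apply Lemma~\ref{lem:reg} with $x_0=X_i$ and
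\[
(y_0,g,L)=(\Xi_i,\ \bq_i,\ C_{q,i})\qquad\text{or}\qquad
(y_0,g,L)=(\Delta W_{i+1}\Xi_i/\Delta,\ \bz_i,\ C_{z,i}).
\]
Its hypotheses hold by \eqref{eq:apriori}, \eqref{eq:Xi} and $C_{z,i}\ge C_{q,i}/\sqrt\Delta$. Removing the conditioning, we get
\begin{equation}\label{eq:local}
\|\delta q_i\|^2\le\|U_i\|^2+\eps_{q,i},\qquad
\|\delta z_i\|^2\le\|V_i\|^2+\eps_{z,i}.
\end{equation}

\begin{lem}\label{lem:step}
Let $e_i=\|U_i\|^2+\frac\Delta4\|V_i\|^2$ and $\lambda=\exp((8L_f^2+2)\Delta)$. For $0\le i\le N-2$ and $j=i+1$,
\[
e_i+\tfrac\Delta4\|V_i\|^2\le\lambda\,(e_j+\eta_j),
\]
where $\eta_j=\mathbf 1_\I(j)\,\eps_{q,j}+\Delta(\eps_{q,j}+\eps_{z,j})+(1+\Delta^{-1})\|E_i\rho_j\|^2+\Delta\|\nabla_i\rho_j\|^2$.
\end{lem}

\begin{proof}
If $j\in\I$, then $\Xi_i=q_j(X_j)+\Delta f_j$. Otherwise, $\Xi_i=\Xi_j+\Delta f_j$. Subtracting \eqref{eq:defect} gives
\[
E_j[\Xi_i-Y_{t_j}]=G-\rho_j,\qquad G:=A+\Delta(f_j-\barf_j),
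\]
with $A=\delta q_j$ in the first case and $A=U_j$ in the second. By the tower property, $U_i=E_iG-E_i\rho_j$ and $V_i=\nabla_iG-\nabla_i\rho_j$. Young's inequality and \eqref{eq:bessel} yield
\[
\|U_i\|^2+\tfrac\Delta2\|V_i\|^2\le(1+\Delta)\|G\|^2+(1+\Delta^{-1})\|E_i\rho_j\|^2+\Delta\|\nabla_i\rho_j\|^2 .
\]
To bound $G$, use $(a+\Delta b)^2\le(1+\gamma\Delta)(a^2+\Delta b^2/\gamma)$ with $\gamma=8L_f^2$, then the Lipschitz condition, and then \eqref{eq:local}:
\begin{align*}
\frac{\|G\|^2}{1+\gamma\Delta}
&\le\|A\|^2+\tfrac\Delta4\big(\|\delta q_j\|^2+\|\delta z_j\|^2\big)\\
&\le\big(1+\tfrac\Delta4\big)e_j+\mathbf 1_\I(j)\,\eps_{q,j}+\tfrac\Delta4(\eps_{q,j}+\eps_{z,j}).
\end{align*}
The claim follows, since $(1+\Delta)(1+\gamma\Delta)(1+\frac\Delta4)\le\lambda$.
\end{proof}

\subsection{The global bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Xi_{N-1}=Y_T$, both $U_{N-1}$ and $V_{N-1}$ vanish. Multiply the inequality of Lemma~\ref{lem:step} by $\lambda^i$ and sum over $i=k,\dots,N-2$. The terms $\lambda^ie_i$ telescope, and for every $k$ we obtain
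\[
\|U_k\|^2+\frac\Delta4\sum_{i=k}^{N-1}\|V_i\|^2\le\lambda^N\sum_{j=1}^{N-1}\eta_j .
\]
Together with \eqref{eq:local}, this gives
\[
\mathcal E\le5\,e^{(8L_f^2+2)T}\sum_{j=1}^{N-1}\eta_j+\max_{0\le i<N}\eps_{q,i}+\sum_{i=0}^{N-1}\Delta\,\eps_{z,i}.
\]
By the definition of $\eta_j$,
\[
\sum_{j=1}^{N-1}\eta_j\le\sum_{i\in\I}\eps_{q,i}+T\max_{0\le i<N}\eps_{q,i}+\sum_{i=0}^{N-1}\Delta\,\eps_{z,i}
+\Big(1+\frac NT\Big)\mathcal R^N+\mathcal S^N,
\]
which proves \eqref{eq:main}. The bound \eqref{eq:explicit} follows from $|\I|\le2N^{1-\alpha}$, $C_{q,i}\le C_\xi+TC_f$ and $C_{z,i}^2=NC_{q,i}^2/T$.
\end{proof}

\end{document}
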